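# A short proof of the adjunction between pseudogroups and étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson and Lenz proved that completely prime filters and open bisections define a dual adjunction between pseudogroups and étale groupoids. We give a short, self-contained proof, including the construction of both functors. The main observation is that the product of two composable filters is the preimage of the second under a left multiplication. This follows from a one-line lemma, which also shows that the maps in the adjunction are functors.

## 1. The theorem

**Pseudogroups.** In an inverse semigroup, write $s^*$ for the inverse of $s$ and $\le$ for the natural partial order. We use the following textbook facts [9, Ch. 1]. We have $s\le t$ iff $s=te$ for some idempotent $e$, iff $s=ft$ for some idempotent $f$. Multiplication and inversion preserve the order, and homomorphisms preserve inverses. A set $A$ is *compatible* if $s^*t$ and $st^*$ are idempotent for all $s,t\in A$. Every set with an upper bound is compatible.

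A *pseudogroup* is an inverse monoid in which every compatible set has a join and multiplication distributes over these joins. Binary meets exist: $a\wedge b$ is the join of the common lower bounds of $a$ and $b$.

A *point* of a pseudogroup $S$ is a completely prime filter. This is a nonempty set $p\subseteq S$ such that
$$a\wedge b\in p\iff a,b\in p,\qquad\qquad \bigvee A\in p\iff A\cap p\ne\emptyset \tag{1}$$
for all $a,b\in S$ and all compatible $A$, including $A=\emptyset$. Points are upward closed.

Call a function between pseudogroups a *lattice map* if it preserves binary meets and compatible joins. A semigroup homomorphism $\theta:S\to T$ is *callitic* if it is a lattice map and $\theta^{-1}(q)\neq\emptyset$ for every point $q$ of $T$. Pseudogroups and callitic maps form the category $\mathbf{Inv}$. Closure under composition follows from Lemma 2(a) below.

**Étale groupoids.** In a groupoid $G$ with set of units $G_0$, put $d(g)=g^{-1}g$ and $r(g)=gg^{-1}$. A topological groupoid is *étale* if $d:G\to G_0$ is a local homeomorphism. No separation axiom is assumed.

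A functor $\alpha:G\to H$ is a *covering* if it maps $d^{-1}(e)$ bijectively onto $d^{-1}(\alpha(e))$ for every unit $e$. Étale groupoids and continuous covering functors form the category $\mathbf{Etale}$.

A *bisection* is a set $U\subseteq G$ on which $d$ and $r$ are injective. It satisfies $U^{-1}U=d(U)$. The open bisections of an étale groupoid $G$ cover $G$ and form a pseudogroup $\mathsf B(G)$ under multiplication of subsets. In it $U^*=U^{-1}$, meets are intersections, and compatible joins are unions. These standard facts are checked in the appendix.

**The groupoid of points.** For subsets $P,Q$ of a pseudogroup $S$, let $P\cdot Q$ be the upward closure of $PQ=\{ab:a\in P,\ b\in Q\}$. Put
$$P^*=\{a^*:a\in P\},\qquad d(P)=P^*\cdot P,\qquad r(P)=P\cdot P^*.$$
Let $\mathsf G(S)$ be the set of points of $S$, with the product $p\cdot q$ restricted to the pairs with $d(p)=r(q)$. Give it the topology generated by the sets $X_s=\{p:s\in p\}$.

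**Theorem 1** (Lawson–Lenz [12, Theorem 2.22]). *Each $\mathsf G(S)$ is an étale groupoid. The formulas $\mathsf G(\theta)(q)=\theta^{-1}(q)$ and $\mathsf B(\alpha)(U)=\alpha^{-1}(U)$ define functors*
$$\mathsf G:\mathbf{Inv}^{op}\to\mathbf{Etale},\qquad \mathsf B:\mathbf{Etale}\to\mathbf{Inv}^{op},$$
*and $\mathsf G$ is right adjoint to $\mathsf B$. Morphisms $\alpha:G\to\mathsf G(S)$ and $\beta:S\to\mathsf B(G)$ correspond when*
$$s\in\alpha(g)\iff g\in\beta(s). \tag{2}$$

## 2. Earlier proofs and what is new

The correspondence on objects is due to Resende [16] and Matsnev–Resende [14]. Lawson and Lenz [12] added the morphisms. Their proof refers to [10] for several results and arguments about filters and covering functors.

The adjunction has since been derived from more general theories. Kudryavtseva and Lawson use quantales and localic categories [8, Corollary 7.25 and Remark 7.26]. Cockett and Garner use join restriction categories [5], and Lawson uses restriction quantal frames [11]. Related adjunctions, with other morphisms, are due to Buss–Exel–Meyer [4] and Taylor [17].

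The shortest earlier route I know starts from Bice [3, §1.2]. He proves briefly that the groupoid of all cosets of an inverse semigroup is universal for representations by open bisections. He quotes the construction of that étale groupoid from [2], along with one step of the lifting argument. To deduce Theorem 1, one must also prove that the points form a subgroupoid and relate his representations to callitic maps.

**The contribution of this paper is a simpler proof.** Write
$$s\rhd Q=\{u\in S:s^*u\in Q\}.$$
The proof is organised around the formula
$$p\cdot q=s\rhd q\qquad\text{for composable points }p,q\text{ and any }s\in p.$$
It is well known that $p\cdot q$ is the upward closure of the *image* $sq$; this belongs to the coset calculus of [2, 10, 13]. Writing it as a *preimage* removes the work of showing that it is a point, because the conditions (1) pass to preimages. The table shows the effect on each step.

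| Step | Lawson–Lenz [12] | Route through Bice [3] | Here |
|---|---|---|---|
| $p\cdot q$ is a filter | quoted from [10] | quoted from [2] | it is a preimage |
| $d(p)$ and $p\cdot q$ are completely prime | two lemmas computing with joins | must be added | they are preimages |
| $X_{st}\subseteq X_sX_t$ | nested cosets and a primeness lemma | two inclusions between range filters | preimages compose |
| maps into $\mathsf G(S)$ are functors | separate proofs for the unit and for $\mathsf G(\theta)$ | source, range and product checked in turn | one use of Lemma 3 |

Several ingredients are borrowed. Proving a single universal property is Bice's strategy. The lifting step in Proposition 6 is essentially that of [12, Proposition 2.11] and [3], and both papers use the inequality behind Lemma 3, in its right-handed form. The operation $\rhd$ is a one-sided analogue of the usual action of an inverse semigroup on the characters of its idempotents [6, 15]. No result of these papers is assumed below.

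## 3. Two lemmas

Fix a pseudogroup $S$. Directly from the definition,
$$s\rhd(t\rhd Q)=(st)\rhd Q. \tag{3}$$

**Lemma 2.**

(a) *A nonempty preimage of a point under a lattice map is a point.*

(b) *If $q$ is a point, then so are $q^*$ and every nonempty $s\rhd q$.*

*Proof.* Part (a) is immediate from (1). For (b), it suffices to show that inversion and left multiplications are lattice maps. Inversion is an order automorphism. Left multiplication by $t$ preserves compatible joins by definition. It is monotone, and it preserves meets because $w\le ta,tb$ gives $t^*w\le a\wedge b$, so that $w=tt^*w\le t(a\wedge b)$. ∎

**Lemma 3.** *Let $P,Q,R\subseteq S$, with $R$ upward closed, and let $s\in P$. If $PQ\subseteq R$ and $P^*R\subseteq Q$, then $R=s\rhd Q=P\cdot Q$.*

*Proof.* We have $R\subseteq s\rhd Q\subseteq P\cdot Q\subseteq R$, where the middle inclusion holds because $u\ge s(s^*u)$. ∎

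## 4. The groupoid of points

**Proposition 4.** *$\mathsf G(S)$ is an étale groupoid, the sets $X_s$ form a basis of open bisections, and $X_sX_t=X_{st}$.*

*Proof.* The operation $\cdot$ is associative on all subsets of $S$, since both bracketings give the upward closure of $PQR$. Also $(P\cdot Q)^*=Q^*\cdot P^*$. Every point satisfies
$$p\cdot p^*\cdot p=p. \tag{4}$$
Indeed $a=aa^*a$, and for $a,b,c\in p$ we have $ab^*c\ge ff^*f=f$, where $f=a\wedge b\wedge c\in p$.

*Products.* Suppose $d(p)=r(q)$. Then $p^*\cdot(p\cdot q)=q\cdot q^*\cdot q=q$. So Lemma 3, with $R=p\cdot q$, gives
$$p\cdot q=s\rhd q\qquad(s\in p). \tag{5}$$
This set is nonempty, so it is a point by Lemma 2. The pairs $(p^*,p)$ and $(p,p^*)$ are always composable, so $d(p)$ and $r(p)$ are points too.

*Groupoid laws.* These follow formally from (4). If $e$ is $d(p)$ or $r(p)$, then $e^*=e=e\cdot e$, so $d(e)=r(e)=e$. Moreover $r(p)\cdot p=p=p\cdot d(p)$, and for composable $p,q$,
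$$d(p\cdot q)=q^*\cdot r(q)\cdot q=d(q),\qquad r(p\cdot q)=p\cdot d(p)\cdot p^*=r(p).$$
Thus $\mathsf G(S)$ is a groupoid with $p^{-1}=p^*$. Applying (5) to the pairs $(p^*,p)$ and $(p,d(p))$ gives
$$d(p)=s^*\rhd p,\qquad p=s\rhd d(p)\qquad(s\in p). \tag{6}$$

*The equality $X_sX_t=X_{st}$.* The inclusion $\subseteq$ is clear. Let $k\in X_{st}$. The set $q=s^*\rhd k$ contains $t$, so it is a point in $X_t$. By (6) and (3),
$$d(q)=t^*\rhd(s^*\rhd k)=(st)^*\rhd k=d(k).$$
Hence $k=(k\cdot q^*)\cdot q$ in the groupoid, and $k\cdot q^*\in X_s$ because $s\ge(st)t^*$.

*Topology.* The $X_s$ cover $\mathsf G(S)$ and $X_s\cap X_t=X_{s\wedge t}$, so they form a basis. Inversion is continuous because $X_s^{-1}=X_{s^*}$. If $p\cdot q\in X_u$, then $st\le u$ for some $s\in p$ and $t\in q$, and then $X_sX_t\subseteq X_u$. So multiplication is continuous.

By (6), $d$ is injective on every $X_s$. By inversion, so is $r$. Thus $X_s$ is a bisection, and $d(X_s)=X_s^{-1}X_s=X_{s^*s}$ is open. So $d$ is continuous, open and locally injective, that is, a local homeomorphism. ∎

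## 5. The adjunction

**Lemma 5.** *Let $G$ and $H$ be étale groupoids.*

(a) *A homomorphism $\beta:S\to\mathsf B(G)$ that is a lattice map is callitic iff the sets $\beta(s)$ cover $G$.*

(b) *If $\alpha:G\to H$ is a continuous covering functor, then $U\mapsto\alpha^{-1}(U)$ is a callitic map $\mathsf B(H)\to\mathsf B(G)$.*

*Proof.* (a) For $g\in G$, the set $F_g=\{U\in\mathsf B(G):g\in U\}$ is a point. If $\beta$ is callitic, then $F_g$ contains some $\beta(s)$, so these sets cover $G$. Conversely, if they cover $G$, then
$$U=\bigvee_{s\in S}\bigl(U\wedge\beta(s)\bigr)\qquad\text{for all }U\in\mathsf B(G). \tag{7}$$
Every point of $\mathsf B(G)$ contains some $U$, and therefore some $\beta(s)$.

(b) Two elements of the open set $\alpha^{-1}(U)$ with the same domain have the same image, since $U$ is a bisection. They are then equal, since $\alpha$ is a covering. Applying this to $U^{-1}$ as well shows that $\alpha^{-1}(U)$ is a bisection.

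Clearly $\alpha^{-1}(U)\alpha^{-1}(V)\subseteq\alpha^{-1}(UV)$. Conversely, let $\alpha(k)=uv$ with $u\in U$ and $v\in V$. Lift $v$ to $h$ with $d(h)=d(k)$. Then $k=(kh^{-1})h$ and $\alpha(kh^{-1})=u$, which gives the reverse inclusion. Preimages preserve intersections, unions and covers, so (a) applies. ∎

By Proposition 4, the conditions (1) and Lemma 5(a), the map
$$\varepsilon_S:S\to\mathsf B(\mathsf G(S)),\qquad s\mapsto X_s,$$
is callitic.

**Proposition 6.** *If $\beta:S\to\mathsf B(G)$ is callitic, then (2) defines a continuous covering functor $\alpha:G\to\mathsf G(S)$.*

*Proof.* Each $\alpha(g)=\beta^{-1}(F_g)$ is a point by Lemma 2(a). Since $\alpha^{-1}(X_s)=\beta(s)$, the map $\alpha$ is continuous.

As $\beta$ is a homomorphism, $\alpha(g^{-1})=\alpha(g)^*$, and $\alpha(g)\alpha(h)\subseteq\alpha(gh)$ for every composable pair $(g,h)$. For the pair $(g^{-1},gh)$ this reads $\alpha(g)^*\alpha(gh)\subseteq\alpha(h)$. So Lemma 3 gives
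$$\alpha(gh)=\alpha(g)\cdot\alpha(h).$$
In particular $\alpha$ commutes with $d$ and $r$. It therefore preserves composability and is a functor.

Now let $e\in G_0$, let $p$ be a point with $d(p)=\alpha(e)$, and choose $s\in p$. If $d(g)=e$, then $\alpha(g)$ and $p$ have the same domain. Since $X_s$ is a bisection containing $p$, for such $g$ we have
$$\alpha(g)=p\iff\alpha(g)\in X_s\iff g\in\beta(s).$$
Finally $s^*s\in d(p)=\alpha(e)$, so $e\in\beta(s^*s)=d(\beta(s))$. Hence the bisection $\beta(s)$ contains exactly one $g$ with $d(g)=e$, and $\alpha$ is a covering. ∎

**Proof of Theorem 1.** Proposition 4 is the first assertion. Lemma 5(b) shows that $\mathsf B$ sends morphisms to morphisms. So does $\mathsf G$: for callitic $\theta:S\to T$, Proposition 6 applied to $\varepsilon_T\theta$ yields the continuous covering functor $q\mapsto\theta^{-1}(q)$. Both assignments are given by preimages, so they respect identities and composition.

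Under (2), each of $\alpha$ and $\beta$ determines the other. If $\beta$ is a morphism, so is $\alpha$, by Proposition 6. If $\alpha$ is a morphism, so is $\beta=\mathsf B(\alpha)\varepsilon_S$. Thus (2) is a bijection
$$\mathbf{Etale}(G,\mathsf G(S))\cong\mathbf{Inv}(S,\mathsf B(G)).$$
For morphisms $\gamma:G'\to G$ and $\theta:S'\to S$, and for $g\in G'$ and $s\in S'$, (2) gives
$$s\in\theta^{-1}\bigl(\alpha\gamma(g)\bigr)\iff g\in\gamma^{-1}\bigl(\beta\theta(s)\bigr).$$
So $\mathsf G(\theta)\alpha\gamma$ corresponds to $\mathsf B(\gamma)\beta\theta$, and the bijection is natural. ∎

## 6. The duality, and two remarks

The counit of the adjunction is $\varepsilon$, and the unit is $\eta_G(g)=F_g$. A pseudogroup $S$ is *spatial* if $\varepsilon_S$ is injective. An étale groupoid $G$ is *sober* if $\eta_G$ is a homeomorphism. As in the classical case of frames and spaces [7, Ch. II], the adjunction restricts to a duality.

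**Corollary 7** ([12, Proposition 2.12 and Theorem 2.23]). *Every $\mathsf B(G)$ is spatial and every $\mathsf G(S)$ is sober. The two functors restrict to a dual equivalence between spatial pseudogroups and sober étale groupoids.*

*Proof.* Since $\eta_G^{-1}(X_U)=U$, the pseudogroup $\mathsf B(G)$ is spatial.

Since $\varepsilon_S^{-1}(F_p)=p$, the continuous map $\mathsf G(\varepsilon_S)$ is a left inverse of $\eta_{\mathsf G(S)}$. It is injective, because a point of $\mathsf B(\mathsf G(S))$ contains $U$ iff it contains some $X_s\subseteq U$. So it is a two-sided inverse, and $\mathsf G(S)$ is sober.

If $G$ is sober, then $\eta_G$ is a functor and a homeomorphism, hence an isomorphism in $\mathbf{Etale}$.

Let $S$ be spatial, let $U\in\mathsf B(\mathsf G(S))$, and put $A=\{s:X_s\subseteq U\}$. The set $\varepsilon_S(A)$ is bounded above, hence compatible. An injective homomorphism reflects idempotents, so $A$ is compatible too. Then $U=\bigcup_{s\in A}X_s=X_{\bigvee A}$. So $\varepsilon_S$ is a semigroup isomorphism, hence an isomorphism in $\mathbf{Inv}$. ∎

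**Remark 8 (other conventions for morphisms).** Every callitic $\beta:S\to\mathsf B(G)$ satisfies (7), which says that it is *hypercallitic* in the sense of [12]. It also preserves the identity. Indeed, $\beta(1)$ is idempotent and so lies in $G_0$, while each unit lies in some $\beta(s)$ and hence in $\beta(s^*s)\subseteq\beta(1)$. So Theorem 1 and Corollary 7 also hold if morphisms of pseudogroups are required to be unital, hypercallitic, or both.

**Remark 9 (other filter groupoids).** Let $S$ be any inverse semigroup. Let $\mathcal P$ be a set of filters (nonempty, upward closed, downward directed subsets) that is closed under $q\mapsto q^*$ and contains every nonempty $s\rhd q$ with $q\in\mathcal P$. The proof of Proposition 4 applies to $\mathcal P$, with common lower bounds inside a filter in place of meets. So $\mathcal P$ is an étale groupoid.

This includes the groupoids of $\mathcal C$-filters in [12, Proposition 4.6], such as prime, tight and dense filters. There a *coverage* assigns to each $u$ a family $\mathcal C(u)$ of sets of elements below $u$. Its axioms imply that if $Y\in\mathcal C(u)$, then $Y^*\in\mathcal C(u^*)$ and $tY\in\mathcal C(tu)$. A *$\mathcal C$-filter* is a proper filter that meets every $Y\in\mathcal C(u)$ whenever it contains $u$.

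Closure under inversion is clear. Let $q$ be a $\mathcal C$-filter. The set $s\rhd q$ is upward closed and omits $0$. It is directed: if $w\in q$ lies below $s^*a$ and $s^*b$, then $sw\le a,b$ and $s^*(sw)=w\in q$. Finally, if $u\in s\rhd q$ and $Y\in\mathcal C(u)$, then $s^*Y\in\mathcal C(s^*u)$ meets $q$, so $Y$ meets $s\rhd q$.

## Appendix. The standard facts about open bisections

Let $G$ be étale. Inversion is a homeomorphism, so $r$ is also a local homeomorphism, and the open bisections cover $G$. If $g$ and $d(g)$ lie in one bisection, they are equal. Hence $G_0$ is open, being the union of the sets $U\cap d^{-1}(U)$ over all open bisections $U$.

Multiplication is the composite of the involution $(g,h)\mapsto(gh,h^{-1})$ of the space of composable pairs with the first projection. For open $U$ and $V$, this projection maps the composable pairs in $U\times V$ onto the open set $U\cap d^{-1}(r(V))$. So multiplication is open.

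A set $U$ is a bisection iff $U^{-1}U\cup UU^{-1}\subseteq G_0$. It follows that the open bisections form a monoid with identity $G_0$, closed under $U\mapsto U^{-1}$, in which $U^{-1}U=d(U)$ and $UU^{-1}U=U$.

If $UU=U$, then $d(U)=U^{-1}UU\subseteq U$, so $U\subseteq G_0$. The idempotents are therefore the open subsets of $G_0$, and they multiply by intersection. A regular semigroup with commuting idempotents is inverse [9, Ch. 1], so $\mathsf B(G)$ is an inverse monoid.

Its natural order is inclusion, since $U\subseteq V$ iff $U=V\,d(U)$. So meets are intersections. A family is compatible iff its union is a bisection, and products distribute over unions. Thus $\mathsf B(G)$ is a pseudogroup whose compatible joins are unions.
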